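\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Estimates for the Stokes Operator in Three-Dimensional\\ Domains with Continuous Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the Stokes operator with the no-slip condition in $\Omega\subset\R^3$.
We prove the estimate $\|u\cdot\nabla u\|_2\le C\|\nabla u\|_2^{3/2}\|Au\|_2^{1/2}$ in every bounded domain with continuous boundary, and with an absolute constant in the region above an arbitrary graph.
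This gives strong solutions of the Navier--Stokes equations in all such domains.
The estimate comes from a mixed-norm form of Xie's inequality, which also yields resolvent estimates from $L^2$ to $L^q$ for all $2\le q<\infty$.
In contrast, the $L^\infty$ resolvent estimate, known for Lipschitz domains, can fail under any weaker modulus of continuity.
The main tool is a map that collapses a planar set of small capacity at a cost proportional to that capacity. It takes the place of pressure estimates.

\medskip
\noindent{\it MR (2020) Subject Classification}: 35Q30, 76D07.
\end{abstract}

\section{Introduction}

Let $\Omega$ be an open set in $\R^3$. We consider the Stokes resolvent problem
\begin{equation}\label{eq-0}
\left\{
\aligned
-\Delta u+\nabla p+\lambda u&=F&\quad&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\endaligned
\right.
\end{equation}
where $\lambda\in\C\setminus\{0\}$ and $|\arg\lambda|<\pi-\theta$ for a fixed $\theta\in(0,\pi/2)$.
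Let $C^\infty_{0,\sigma}(\Omega)$ be the space of solenoidal test fields, and let $L^2_\sigma$ and $V$ be its closures in $L^2$ and $H^1$.
The Stokes operator $A$ is the self-adjoint operator in $L^2_\sigma$ associated with the form $\int|\nabla u|^2$ on $V$.
With $\mathbb P$ the orthogonal projection onto $L^2_\sigma$, the solution of \eqref{eq-0} is $u=(\lambda+A)^{-1}\mathbb PF$, and
\begin{equation}\label{energy}
|\lambda|\|u\|_2+|\lambda|^{1/2}\|\nabla u\|_2+\|Au\|_2\le C_\theta\|F\|_2 .
\end{equation}
This controls $u$ in $L^6$ in any open set. Our subject is how much smoothness of $\partial\Omega$ is needed to go further.

Two estimates are of particular interest. The first is
\begin{equation}\label{res-inf}
|\lambda|\|u\|_\infty\le C\|F\|_\infty\qquad\text{for solenoidal }F.
\end{equation}
For smooth domains it is due to K.~Abe, Y.~Giga and M.~Hieber \cite{AG,AGH}.
J.~Geng and Z.~Shen \cite{GS} obtained it for bounded $C^1$ domains, and Shen \cite{Shen} has recently extended it to bounded Lipschitz domains in $\R^3$.
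The second is
\begin{equation}\label{xie}
\|u\|_\infty\le C\|\nabla u\|_2^{1/2}\|Au\|_2^{1/2},\qquad u\in D(A).
\end{equation}
Its importance lies in the consequence
\begin{equation}\label{hey}
\|u\cdot\nabla u\|_2\le C\|\nabla u\|_2^{3/2}\|Au\|_2^{1/2},
\end{equation}
on which the classical theory of strong solutions of the Navier--Stokes equations rests; see \cite{H80}.
R.~Brown and Z.~Shen \cite{BS} proved \eqref{xie} in bounded Lipschitz domains, with a constant depending on the Lipschitz character.
See \cite{DW,MM} for the nonlinear theory in those domains.

W.~Xie \cite{X91} proved the analogue of \eqref{xie} for the Laplacian in every open set, with an absolute constant, and conjectured the same for the Stokes operator \cite{X92}.
As J.~Heywood and Xie explain in \cite{HX,H01}, this is the missing step in a theory of strong solutions that does not depend on the regularity of the boundary.
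The method of weighted positivity gives bounds of this kind for the Lam\'e system in a range of parameters that excludes the incompressible limit \cite{LM}.
We know of no earlier proof of \eqref{hey} for general H\"older domains, or for Lipschitz graph domains with a constant independent of the Lipschitz constant.

We show that \eqref{hey} needs no quantitative regularity of a graph boundary.
Points of $\R^3$ are written $(x,z)$, with $x\in\R^2$ and $z\in\R$.
An open set $\Omega$ is called an \emph{epigraph} if $\Omega+he_3\subset\Omega$ for all $h>0$.
Equivalently, $\Omega=\{z>\psi(x)\}$ for an upper semicontinuous $\psi:\R^2\to[-\infty,\infty]$.
Cusps, spines and vertical cracks are allowed, and so are cylinders over arbitrary planar open sets.

\begin{thm}\label{main-1}
Let $\Omega\subset\R^3$ be an epigraph or a bounded domain with continuous boundary. Then for all $u,v\in D(A)$,
\begin{equation}\label{bilinear}
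\big\|\,|u|\,|\nabla v|\,\big\|_2\le C\|\nabla u\|_2^{3/4}\|Au\|_2^{1/4}\|\nabla v\|_2^{3/4}\|Av\|_2^{1/4}.
\end{equation}
In particular, \eqref{hey} holds. For epigraphs, $C$ is an absolute constant.
For bounded domains it depends only on the coordinate boxes covering $\overline\Omega$, and not on the functions that describe $\partial\Omega$.
\end{thm}

Theorem \ref{main-1} follows from the next result and its local version.
Functions are extended by zero outside $\Omega$, and $L^m_zL^q_x$ stands for $L^m(\R;L^q(\R^2))$.

\begin{thm}\label{main-2}
Let $\Omega$ be an epigraph and $2<m<\infty$. Then for all $u\in D(A)$,
\begin{equation}\label{mixed}
\|u\|_{L^m_zL^\infty_x}+\|\nabla u\|_{L^m_zL^2_x}\le C_m\|\nabla u\|_2^{\frac12+\frac1m}\|Au\|_2^{\frac12-\frac1m},
\end{equation}
where $C_m$ depends only on $m$.
\end{thm}

\begin{remark}
Xie's inequality \eqref{xie} is the case $m=\infty$ of the bound for $u$ in \eqref{mixed}.
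We do not reach this endpoint, and we do not treat arbitrary open sets. Thus Xie's conjecture itself is not proved here.
What we obtain is its intended consequence \eqref{hey}, for all continuous boundaries.
\end{remark}

\begin{cor}\label{cor-q}
Let $\Omega$ be as in Theorem \ref{main-1} and $2\le q<\infty$. The solution of \eqref{eq-0} satisfies
$$
|\lambda|^{\frac14+\frac3{2q}}\|u\|_q\le C\|F\|_2 .
$$
For epigraphs, $C$ depends only on $q$ and $\theta$.
\end{cor}

\begin{cor}\label{cor-NS}
Let $\Omega$ be as in Theorem \ref{main-1} and let $u_0\in V$ be real-valued and nonzero. For $T=c\|\nabla u_0\|_2^{-4}$, the Navier--Stokes problem
$$
\partial_tu+Au+\mathbb P(u\cdot\nabla u)=0,\qquad u(0)=u_0,
$$
has a unique solution $u\in C([0,T];V)$ with $\partial_tu$, $Au$ and $u\cdot\nabla u$ in $L^2(\Omega\times(0,T))$. It satisfies
\begin{equation}\label{enstrophy}
\frac d{dt}\|\nabla u\|_2^2+\|Au\|_2^2\le C\|\nabla u\|_2^6,
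\end{equation}
and it is global if $\|u_0\|_2\|\nabla u_0\|_2\le c$. The positive constants $c$ and $C$ depend only on the constant in \eqref{bilinear}.
\end{cor}

\begin{remark}
Unique local solutions of a weaker kind exist in every open set \cite{Sohr,Mon}.
There the nonlinear term is estimated in a space of negative order, and one does not learn that $u(t)\in D(A)$.
\end{remark}

The estimate \eqref{res-inf} behaves differently. The Lipschitz condition in \cite{Shen} is the weakest modulus of continuity that guarantees it.

\begin{thm}\label{main-3}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(t)/t\to\infty$ as $t\to0$.
There is a bounded domain $\Omega\subset\R^3$ with the following properties.
Its boundary is smooth except at one point, near which it is the graph of a continuous function $\psi$ with $|\psi(x)-\psi(y)|\le\omega(|x-y|)$.
There is no constant $C$ such that \eqref{res-inf} holds for all $\lambda>0$ and $F\in C^\infty_{0,\sigma}(\Omega)$.
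\end{thm}

The arguments in \cite{AGH,GS,Shen} depend on estimates for the pressure near the boundary.
In our domains the pressure need not be square integrable, and the divergence has in general no bounded right inverse.
We therefore work only with solenoidal test fields. The proof of Theorem \ref{main-2} has three steps.

\medskip
Step 1. Given a planar set $K$ of small capacity $\kappa$, we construct a map $T$ that is close to the identity, is locally constant near $K$, and satisfies
$$
|\nabla T|\le C,\qquad\int|\nabla^2T|^2\le C\kappa .
$$
Pulling back a solenoidal field by $T$ makes it vanish near $K$ and keeps it solenoidal. See Section \ref{sec-C}.

\medskip
Step 2. We bound $u$ at a point of a horizontal cross-section.
At scales where the averages of $u$ are large, the complement of the section has small capacity.
We take a point force, balance it by forces distributed according to harmonic measure on discs where the averages are moderate, and pull back the resulting Stokes flow by $T$.
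The error is bounded because the planar Stokeslet is a scalar logarithm plus a bounded matrix. See Section \ref{sec-P}.

\medskip
Step 3. Upward translations preserve $V$. This gives half a derivative of $\nabla u$ in the vertical direction, which is enough to apply Step 2 on almost every section. See Section \ref{sec-V}.

\medskip
The translation argument of Step 3 is that of G.~Savar\'e \cite{Sav}.
The closest earlier result to Step 2 is the theorem of S.~Mayboroda and V.~Maz'ya \cite{MaM} that solutions of the biharmonic Dirichlet problem have bounded gradient in any bounded planar domain. It applies to planar Stokes flows when the complement is connected, and its proof is different.
Step 1 is related to the correctors for small holes in \cite{All}, to \v Sver\'ak's device of making a stream function locally constant near the boundary \cite{Sv}, and to the truncation of potentials in \cite{AH}.

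Finally, we fix the meaning of a continuous boundary.
We require that $\overline\Omega$ be covered by finitely many open boxes $Q'$, each compactly contained in a box $Q$ such that, in Cartesian coordinates parallel to the edges of $Q$,
\begin{equation}\label{chart}
\Omega\cap Q=\{z>\psi(x)\}\cap Q
\end{equation}
with $\psi$ continuous. The proofs use only that $\{z>\psi(x)\}$ is an epigraph.
By taking real and imaginary parts, we may assume that all fields are real-valued.

\section{Collapsing planar sets of small capacity}\label{sec-C}

In this section and the next we work in $\R^2$. Constants $C$ are absolute unless stated otherwise. For $t>0$ let
$$
\beta_t(x)=\frac x2\log(|x|^2+t^2),\qquad\rho_t(x)=\frac{2t^4}{\pi(|x|^2+t^2)^3}.
$$
The field $\beta_t$ is a gradient, $\int\rho_t=1$, and a computation gives, for $k=2,3$,
\begin{equation}\label{beta}
|\nabla\beta_t-\log(|x|+t)I|\le C,\qquad|\nabla^k\beta_t|\le C(|x|+t)^{1-k},\qquad\Delta\dv\beta_t=4\pi\rho_t .
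\end{equation}
For $y,y'\in B(0,2)$ we also have
\begin{equation}\label{riesz}
\int_{B(0,2)}\frac{dx}{(|x-y|+t)|x-y'|}\le C+C\log_+\frac1{|y-y'|+t},
\end{equation}
as one sees by splitting the integral at $|x-y'|=2(|y-y'|+t)$.

A finite family of discs $B_i=B(x_i,r_i)$ is called \emph{regular} if the discs $\frac1{20}B_i$ are disjoint and $|r_i-r_j|\le|x_i-x_j|/10$.
In that case $r_j\le\frac32r_i$ whenever $2B_i$ meets $2B_j$, and the discs $2B_i$ have bounded overlap.
Suppose that $r$ is a $\frac1{10}$-Lipschitz function on a bounded set $S$, with $\inf r>0$.
A maximal disjoint family of discs $B(x,r(x)/20)$ produces a regular family with
$$
x_i\in S,\qquad r_i=r(x_i),\qquad S\subset\bigcup\tfrac14B_i .
$$
We call it a \emph{regular cover} of $S$. For a smooth function $g$ we write
$$
[g]_i=\sup_{2B_i}\big(|g|+r_i|\nabla g|+r_i^2|\nabla^2g|\big).
$$

Let $E$ be open, $B$ a disc of radius $r$, and $M\ge1$. An \emph{$M$-corrector} for $E$ in $B$ is a map $w\in C^\infty(B;\R^2)$ such that
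$$
\nabla w=I\ \text{ on }E\cap B,\qquad|w|\le r/10,\qquad|\nabla w|\le M.
$$
Its \emph{cost} is the scale-invariant quantity $\int_B(|\nabla^2w|+r^{-1}|\nabla w|+r^{-2}|w|)^2$.

\begin{lemma}\label{glue}
Let $\{B_i\}$ be a regular family, and suppose that $E$ has an $M$-corrector of cost $\eta_i$ in each $B_i$.
Then there is a smooth map $T:\R^2\to\R^2$, equal to the identity outside $\bigcup B_i$, such that
$$
\nabla T=0\ \text{ on }E\cap\bigcup\tfrac14B_i,\qquad|T(x)-x|\le r_i/5\ \text{ on }B_i,\qquad|\nabla T|\le CM.
$$
Moreover, if $g$ is smooth and $P$ is a monomial of degree at most two in the entries of a matrix, then
\begin{equation}\label{glue-est}
\big\|\nabla\big(P(\nabla T)\,g\circ T-P(I)g\big)\big\|_2^2\le C(M)\sum_i[g]_i^2\,\eta_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $w_i$ be the correctors. Let $\chi_i$ be a standard cutoff, equal to $1$ on $\frac12B_i$ and supported in $\frac34B_i$.
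The function $\widetilde\chi_i(x)=\chi_i(x-w_i(x))$ belongs to $C_0^\infty(B_i)$, equals $1$ on $\frac14B_i$, and is locally constant on $E$. Put
$$
\zeta_i=\widetilde\chi_i\prod_{j<i}(1-\widetilde\chi_j),\qquad w=\sum_i\zeta_iw_i,\qquad T(x)=x-w(x).
$$
The $\zeta_i$ are nonnegative and locally constant on $E$. Their sum is at most $1$, with equality on $\bigcup\frac14B_i$.
Since $|\nabla\zeta_i|\le CM/r_i$, the first three properties follow.

Let $h_j=1_{B_j}(|\nabla^2w_j|+r_j^{-1}|\nabla w_j|+r_j^{-2}|w_j|)$.
We have $|\nabla^2\zeta_i|\le CM^2r_i^{-2}+Cr_i^{-1}\sum_jh_j$. Hence, on $B_i$,
$$
|\nabla^2w|+r_i^{-1}|\nabla w|+r_i^{-2}|w|\le CM^2\sum_jh_j .
$$
By the chain rule and the mean value theorem, the gradient in \eqref{glue-est} is bounded on $B_i$ by $C(M)[g]_i$ times the left side of this inequality.
At a given point we may use any disc that contains it.
So the gradient is at most $C(M)\sum_j[g]_jh_j$, and bounded overlap gives \eqref{glue-est}.
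\end{proof}

\begin{thm}\label{thm-C}
There are absolute constants $\e_0,M_0,C_0>0$ with the following property.
Let $E$ be open and $B$ a disc of radius $r$. Let $\mu\ge0$ be a bounded measurable function such that $\kappa=\int\mu\le\e_0$ and
\begin{equation}\label{pot}
\int\log_+\frac r{|x-y|}\,\mu(y)\,dy\ge1\qquad\text{for }x\in E\cap B.
\end{equation}
Then $E$ has an $M_0$-corrector in $B$ of cost at most $C_0\kappa$.
\end{thm}

\begin{proof}
We use an auxiliary number $\delta\in(0,1/2)$ with $\delta M_0\le1$, and we take $\e_0$ small in terms of $\delta$.
The constants will be fixed in the order $M_0,\delta,\e_0,C_0$. Constants written $C$ do not depend on them.

We prove the statement for $r^2\|\mu\|_\infty\le2^{n-1}$ by induction on $n\ge0$.
If $n=0$, the integral in \eqref{pot} is at most $\pi/4$. Then $E\cap B$ is empty and we take $w=0$.
For the induction step we may assume that $B=B(0,1)$, that $\emptyset\ne E\subset B$, and that $\mu$ vanishes outside $2B$.

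\medskip
Step 1. An approximate collapse.

Define
$$
\phi(x,t)=\int\log_+\frac1{|x-y|+t}\,\mu(y)\,dy,\qquad s(x)=\inf\{t\ge0:\phi(x,t)\le1-\delta\}.
$$
Since $\phi(x',t+|x-x'|)\le\phi(x,t)$, the function $s$ is $1$-Lipschitz.
Also $s\le e^{-1/(2\kappa)}$, and $s>0$ on $\overline E$ by continuity of $\phi$.
Replace $s$ by $\max(s,\min_{\overline E}s)$. Then $\phi(x,s(x))\le1-\delta$ everywhere, with equality on $E$.
Consider the smooth maps
$$
w_0(x)=-\int\beta_{s(y)}(x-y)\mu(y)\,dy,\qquad T_0(x)=x-w_0(x).
$$
The numbers $|x-y|+s(y)$ and $|x-y|+s(x)$ agree within a factor $2$. Thus \eqref{beta} gives, on $2B$ and for $k=2,3$,
\begin{equation}\label{w0}
|w_0|\le C\kappa,\qquad|\nabla w_0(x)-\phi(x,s(x))I|\le C\kappa,\qquad|\nabla^kw_0(x)|\le C\kappa s(x)^{1-k}.
\end{equation}
Minkowski's inequality gives $\|\nabla w_0\|_{L^2(B)}\le C\kappa$. By \eqref{beta} and \eqref{riesz},
\begin{equation}\label{w0-cost}
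\int_B|\nabla^2w_0|^2\le C\kappa^2+C\int\phi(y,s(y))\mu(y)\,dy\le C\kappa .
\end{equation}
Let $\{B_i\}$ be a regular cover of $E$ for the function $s/10$. Since $\phi(x_i,s(x_i))=1-\delta$ and $\kappa\le\delta$, \eqref{w0} shows that
\begin{equation}\label{small}
[\nabla T_0]_i\le C\delta .
\end{equation}

Step 2. The light discs.

Let $x\in E\cap B_i$. Then $s(x)\le11r_i$, and so
$$
\delta\le\phi(x,0)-\phi(x,s(x))\le\int\log_+\frac{r_i}{|x-y|}\,\mu(y)\,dy+\kappa\log12 .
$$
For small $\e_0$ it follows that $\mu_i=2\delta^{-1}1_{2B_i}\mu$ satisfies \eqref{pot} in $B_i$, and that $r_i^2\|\mu_i\|_\infty\le\frac12\|\mu\|_\infty$.
The masses $\kappa_i=\int\mu_i$ satisfy $\sum\kappa_i\le C\kappa/\delta$.
Call $B_i$ \emph{light} if $\kappa_i\le\e_0$, and \emph{heavy} otherwise.

By induction, $E$ has an $M_0$-corrector of cost at most $C_0\kappa_i$ in each light disc.
Let $T$ be the map given by Lemma \ref{glue} for the light discs, and put $T_1=T_0\circ T$ and $w_1(x)=x-T_1(x)$.
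Then $\nabla T_1=0$ on $E\cap\frac14B_i$ for every light $B_i$. By \eqref{w0} and \eqref{small},
$$
|w_1|\le C\kappa\quad\text{and}\quad|\nabla w_1|\le C+C\delta M_0\le C\qquad\text{on }B.
$$
Apply \eqref{glue-est} with the entries of $\nabla T_0$ in the role of $g$. This gives
$$
\|\nabla^2(T_1-T_0)\|_2^2\le C(M_0)\delta^2\sum C_0\kappa_i\le C(M_0)\delta C_0\kappa .
$$
The difference $T_1-T_0$ is supported in $2B$. By Poincar\'e's inequality and \eqref{w0-cost}, the cost of $w_1$ in $B$ is at most $(C+C(M_0)\delta C_0)\kappa$.
If there are no heavy discs, we take $w=w_1$.

\medskip
Step 3. The heavy discs.

Suppose there are $N\ge1$ heavy discs. Then $N\le C/\delta$ and $\kappa\ge\delta\e_0/2$.
For some $t=10^{-k}$ with $2\le k\le N^2+2$, no distance between two heavy centers lies in $(t/2,5t]$.
Choose a maximal set $\{y_j\}$ of heavy centers with mutual distances greater than $5t$. Every heavy center is then within $t/2$ of some $y_j$.
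Fix a standard cutoff $\chi\in C_0^\infty(2B)$ with $\chi=1$ on $B$, and let
$$
T_2(x)=x-\sum_j\chi\Big(\frac{x-y_j}t\Big)(x-y_j).
$$
This map is constant on each $B(y_j,t)$. It satisfies $|T_2(x)-x|\le1/50$, $|\nabla T_2|\le C$ and $|\nabla^2T_2|\le C(\delta)$.

Since $t$ is bounded below in terms of $\delta$, for small $\e_0$ the map $T_1$ sends $B\cap B_i$ into some $B(y_j,t)$ whenever $B_i$ is heavy.
Therefore $w(x)=x-T_2(T_1(x))$ satisfies $\nabla w=I$ on all of $E$. In addition, $|w|\le1/10$ and $|\nabla w|\le C$ on $B$.

In both cases the cost of $w$ is at most
$$
\big(C+C(M_0)\delta C_0+C(\delta)/\e_0\big)\kappa .
$$
Let $M_0$ be the absolute bound obtained for $|\nabla w|$. Choose $\delta$ so that $C(M_0)\delta\le1/2$, then $\e_0$, and finally $C_0$ so large that the last expression is at most $C_0\kappa$. This closes the induction.
\end{proof}

\begin{cor}\label{cor-C}
There is an absolute constant $\e_1>0$ with the following property.
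Let $v$ be a smooth vector-valued function vanishing near a closed set $K$, and let $B$ be a disc. Suppose that $a=\fint_{2B}v\ne0$ and
$$
\kappa=|a|^{-2}\int_{2B}|\nabla v|^2\le\e_1 .
$$
Then some open neighborhood of $K$ has an $M_0$-corrector in $B$ of cost at most $C\kappa$.
\end{cor}

\begin{proof}
Let $B=B(0,1)$, and let $\chi\in C_0^\infty(2B)$ equal $1$ on $\frac32B$.
The function $g=\chi\,|a|^{-2}(a-v)\cdot a$ satisfies $\|\nabla g\|_2^2\le C\kappa$. It equals $1$ on a finite union $S$ of closed discs whose interiors cover $K\cap\overline B$.
The equilibrium measure $\nu$ of $S$ in $2B$ therefore has mass at most $C\kappa$, and its Green potential equals $1$ on $S$.
The Green function of $2B$ is at most $\frac1{2\pi}\log(4/|x-y|)$. Hence
$$
\int\log_+\frac1{|x-y|}\,d\nu(y)\ge2\pi-C\kappa\ge1\qquad\text{on }S.
$$
A mollification $\mu$ of $\nu$ at a small scale satisfies the same inequality near $K\cap\overline B$. Now apply Theorem \ref{thm-C}.
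\end{proof}

\section{Estimates on a cross-section}\label{sec-P}

Let $v=(v',v_3):\R^2\to\R^2\times\R$. For a pair $W=(\varphi,b)$ of smooth planar vector fields, set
$$
\Lambda(v,W)=\int_{\R^2}\nabla v\cdot\nabla(\varphi,\dv b),\qquad
\|W\|_h=\|\nabla(\varphi,\dv b)\|_2+h^{-1}\|\nabla b\|_2 .
$$
We call $W$ a \emph{test pair} in an open set if $\varphi$ and $b$ have compact support there and $\dv\varphi=0$.

\begin{thm}\label{thm-P}
Let $D\subset\R^2$ be any open set, $y\in D$, $0<\alpha<1$ and $q>2$. Let $v\in H^1_0(D;\R^3)$ satisfy
\begin{equation}\label{H1}
\|\nabla v\|_2+|v*\rho_1(y)|+\|\dv v'\|_{L^q(B(y,1))}\le1.
\end{equation}
Suppose that for $0<h\le1$ and every test pair $W$ in $D\cap B(y,h)$,
\begin{equation}\label{H2}
|\Lambda(v,W)|\le h^\alpha\|W\|_h .
\end{equation}
Then $\limsup_{\tau\to0}|v*\rho_\tau(y)|\le C(\alpha,q)$.
\end{thm}

\begin{proof}
Let $y=0$ and $K=\R^2\setminus D$. Fix $0<\tau<10^{-3}\min(1,\dist(0,K))$.
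Choose $\widetilde v\in C_0^\infty(D;\R^3)$ with $\|\widetilde v-v\|_{H^1}\le\tau$, and put $a(x,t)=\widetilde v*\rho_t(x)$.
For $t\ge\tau$ we have $|a(x,t)-v*\rho_t(x)|\le C$, so it suffices to bound $a(0,\tau)$.

By Poincar\'e's inequality, $\|\widetilde v\|_{BMO}\le C$. Consequently
\begin{equation}\label{bmo}
\int|\widetilde v-a(x,t)|\,\rho_t(x-\cdot)+\Big|\fint_{B(x,t)}\widetilde v-a(x,t)\Big|+|a(x',t')-a(x,t)|\le C
\end{equation}
whenever $|x-x'|\le200t$ and $t/10\le t'\le10t$.
Let $L$ be a large absolute constant, so that in particular $|a(0,1/3)|<2L$. We may assume that $|a(0,\tau)|>2L$.
Then there is $R\in(\tau,1/3)$ such that
\begin{equation}\label{R}
|a(0,R)|=2L\qquad\text{and}\qquad|a(0,t)|\ge2L\ \text{ for }\tau\le t\le R.
\end{equation}

Step 1. Stopping discs.

For $x\in K_R=K\cap\overline{B(0,3R)}$, define
$$
r(x)=\max\big\{t-|x-\xi|/10:\ \xi\in\R^2,\ 0<t\le R,\ |a(\xi,t)|\le L\big\}.
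$$
Since $\widetilde v$ vanishes near $K$, the maximum exists and is positive. The function $r$ is $\frac1{10}$-Lipschitz.
Let $\{B_i\}_{i\ge1}$ be a regular cover of $K_R$, possibly empty, and let $(\xi_i,t_i)$ attain the maximum for $x_i$. Then
\begin{equation}\label{stop}
r_i\le t_i,\qquad|x_i-\xi_i|\le10t_i,\qquad t_i\le|x_i|/100 .
\end{equation}
Indeed, if the last inequality failed, we would have $\tau\le t_i\le R$ and $|\xi_i|\le110t_i$. By \eqref{bmo} this gives $|a(0,t_i)|\le L+C$, contrary to \eqref{R}.

Since $2r_i\le R$, the definition of $r$ forces $|a(x_i,2r_i)|>L$. Hence $|\fint_{2B_i}\widetilde v|\ge L/2$.
For large $L$, Corollary \ref{cor-C} provides a corrector in each $B_i$, and the costs satisfy
\begin{equation}\label{total}
\sum\eta_i\le C\sum\int_{2B_i}|\nabla\widetilde v|^2\le C.
\end{equation}
Let $T$ be the map of Lemma \ref{glue}. Then $\nabla T=0$ near $K_R$, and $|T(x)-x|\le|x|/100$.

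Put $\xi_0=0$ and $t_0=8R$, and write $d_j(x)=|x-\xi_j|+t_j$ for $j\ge0$.
Using $(\xi_j,t_j)$ as a competitor in the definition of $r(x_i)$, we find
\begin{equation}\label{lip}
|t_i-t_j|\le|\xi_i-\xi_j|/10\qquad(i,j\ge1).
\end{equation}
Together with $r_i=t_i-|x_i-\xi_i|/10$, this gives $r_i\le t_j+|x_i-\xi_j|/10$ and $t_i\le d_j(\xi_i)$. Both inequalities are trivial for $j=0$. It follows that
\begin{equation}\label{dj}
r_i\le Cd_j(x)\quad\text{and}\quad d_j(x)\le Cd_j(\xi_i)\qquad\text{for }x\in2B_i,\ i\ge1,\ j\ge0 .
\end{equation}

Step 2. Harmonic measure.

Let $O$ be the component of $B(0,8R)\setminus\bigcup_{i\ge1}\overline{B(\xi_i,t_i)}$ that contains $0$, and let $\gamma$ be its harmonic measure with pole $0$.
Partition $\partial O$ into Borel sets $S_j\subset\partial B(\xi_j,t_j)$, $j\ge0$. Set $\gamma_j=\gamma(S_j)$ and
$$
H(x)=\sum_{j\ge0}\gamma_j\log\frac{d_j(x)}{|x|}.
$$
We claim that
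\begin{equation}\label{H}
H\ge0\ \text{ in }\R^2\setminus\{0\},\qquad H\le C\ \text{ on each }2B_i .
\end{equation}
By subharmonicity, $\log|x|\le\int\log|x-\zeta|\,d\gamma(\zeta)$, with equality if $x\notin\overline O$.
Since $|x-\zeta|\le d_j(x)$ for $\zeta\in S_j$, we get $H\ge0$.

Now let $i\ge1$ and $\zeta\in S_j$. Then $|\xi_i-\zeta|\ge t_i$.
If $j\ge1$, \eqref{lip} gives $t_j\le t_i+(|\xi_i-\zeta|+t_j)/10$, and therefore $d_j(\xi_i)\le C|\xi_i-\zeta|$.
This bound also holds for $j=0$, because $|\xi_i|\le4R$.
The equality case at $x=\xi_i$ yields $H(\xi_i)\le C$. By \eqref{stop} and \eqref{dj}, the bound extends to $2B_i$.

\medskip
Step 3. The test field.

Consider the smooth gradient field
$$
\Gamma(x)=\sum_{j\ge0}\gamma_j\beta_{t_j}(x-\xi_j)-\beta_\tau(x)+\text{const},\qquad\Gamma(0)=0 .
$$
By \eqref{beta},
\begin{equation}\label{G0}
\Big|\nabla\Gamma-\sum_j\gamma_j\log\frac{d_j(x)}{|x|+\tau}\,I\Big|\le C,\qquad
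|\nabla^2\Gamma|\le\frac C{|x|+\tau}+C\sum_j\frac{\gamma_j}{d_j(x)} .
\end{equation}
From \eqref{beta}, \eqref{dj} and \eqref{H} we obtain
\begin{equation}\label{G1}
[\nabla\Gamma]_i\le C\qquad\text{for all }i.
\end{equation}

Let $h_k=2^{-k}R$, and choose $n$ with $h_n\le\tau<2h_n$.
Put $A_k=\{h_k/2\le|x|\le2h_k\}$ for $0\le k<n$, and $A_n=\{|x|\le2h_n\}$.
On $B(0,2R)$ the sum of logarithms in \eqref{G0} lies between $-\log2$ and $\log(CR/(|x|+\tau))$.
For the lower bound we use $H\ge0$ when $|x|\ge\tau$, and $d_j(x)\ge\tau$ otherwise. Hence
\begin{equation}\label{G2}
|\nabla\Gamma|+h_k^{-1}|\Gamma|\le C(k+1)\qquad\text{on }A_k .
\end{equation}
In the bound for $\nabla^2\Gamma$ on $A_k$, the first term and the terms with $|\xi_j|\le h_k/4$ contribute at most $C/h_k$.
For the others we use \eqref{riesz}, rescaled to $B(0,8R)$, and then $H(\xi_i)\ge0$. This gives
\begin{equation}\label{G3}
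\aligned
\int_{A_k}|\nabla^2\Gamma|^2&\le C+C\sum_{|\xi_i|>h_k/4}\gamma_i\sum_{j\ge0}\gamma_j\log\frac{100R}{d_j(\xi_i)}\\
&\le C+C\sum_{|\xi_i|>h_k/4}\gamma_i\log\frac{100R}{|\xi_i|}\le C(k+1).
\endaligned
\end{equation}

Fix a unit vector $e=(e',e'')\in\R^2\times\R$. To a planar field $c$ we associate the pair
$$
W[c]=\big(e'\dv c-(e'\cdot\nabla)c,\ e''c\big),
$$
whose first entry is solenoidal.
Let $\chi_k(x)=\chi(x/h_k)$, where $\chi\in C_0^\infty(B(0,2))$ is a standard cutoff equal to $1$ on $B(0,1)$. We claim that
\begin{equation}\label{rep}
\big|\Lambda(\widetilde v,W[\chi_0\Gamma])-4\pi\,e\cdot a(0,\tau)\big|\le C(q).
\end{equation}

Let $v_0=\chi_0(\widetilde v-a(0,R))$, so that $\|\nabla v_0\|_2\le C$.
The integrands of $\Lambda(\widetilde v,W[\chi_0\Gamma])$ and $\Lambda(v_0,W[\Gamma])$ differ only on $A_0$. By \eqref{G2} and \eqref{G3}, the two integrals differ by at most $C$.
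Since $(e'\cdot\nabla)\Gamma$ is a gradient, integration by parts and \eqref{beta} give
$$
\Lambda(v_0,W[\Gamma])=4\pi e\cdot\Big(v_0*\rho_\tau(0)-\sum_j\gamma_j\,v_0*\rho_{t_j}(\xi_j)\Big)-\int\dv v_0'\ (e'\cdot\nabla)\dv\Gamma .
$$
We have $|a(\xi_j,t_j)|\le2L+C$ for every $j\ge0$, so \eqref{bmo} bounds the sum by $C$.
Also $|v_0*\rho_\tau(0)-a(0,\tau)|\le C$, because $\rho_\tau\le C\rho_R$ outside $B(0,R)$.
The part of the last integral outside $B(0,R)$ is at most $C$, by \eqref{G3}. The remaining part is at most
$$
C\|\dv v'\|_{L^q(B(0,1))}\|\nabla^2\Gamma\|_{L^{q'}(B(0,1))}+C\tau\|\nabla^2\Gamma\|_{L^2(B(0,R))}\le C(q)+C\tau(n+1).
$$
Here we used \eqref{G0} with $q'<2$, and \eqref{G3}. Since $\tau<2^{1-n}$, the claim \eqref{rep} follows.

\medskip
Step 4. Pullback and summation.

For a planar field $c$, let $T^*c=\adj(\nabla T)\,(c\circ T)$, where $\adj$ denotes the adjugate matrix.
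This field vanishes near $K_R$. Piola's identity, which holds for any smooth map $T$, reads
$$
\dv T^*c=\det(\nabla T)\,(\dv c)\circ T.
$$
We let $T^*$ act on both entries of a pair. The changes it causes in $\nabla c$ and $\nabla\dv c$ are controlled by \eqref{glue-est}.
By \eqref{G1} and \eqref{G2}, $[\nabla(\chi_0\Gamma)]_i\le C$. Therefore, by \eqref{total},
\begin{equation}\label{pull}
\big|\Lambda(\widetilde v,T^*W[\chi_0\Gamma])-\Lambda(\widetilde v,W[\chi_0\Gamma])\big|\le C.
\end{equation}

Write $\chi_0\Gamma=\sum_{k=0}^n\Gamma_k$, where $\Gamma_k=(\chi_k-\chi_{k+1})\Gamma$ for $k<n$ and $\Gamma_n=\chi_n\Gamma$.
The field $\Gamma_k$ is supported in $A_k$, so $W_k=T^*W[\Gamma_k]$ is a test pair in $D\cap B(0,3h_k)$.
If $2B_i$ meets $A_k$, then $r_i\le Ch_k$ by \eqref{stop}. Hence \eqref{G1} and \eqref{G2} give
$$
[\nabla\Gamma_k]_i+h_k^{-1}[\Gamma_k]_i\le C(k+1).
$$
With \eqref{G2}, \eqref{G3}, \eqref{glue-est} and \eqref{total}, this yields $\|W_k\|_{3h_k}\le C(k+1)$.
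Using \eqref{H2} and $\tau\le2h_k$, we conclude that
$$
\big|\Lambda(\widetilde v,T^*W[\chi_0\Gamma])\big|\le C\sum_{k=0}^n(h_k^\alpha+\tau)(k+1)\le C(\alpha).
$$
Since $e$ is arbitrary, \eqref{rep} and \eqref{pull} show that $|a(0,\tau)|\le C(\alpha,q)$.
\end{proof}

\section{Estimates in the vertical direction}\label{sec-V}

We return to $\R^3$, and write $\nabla_x$ for the horizontal gradient.

\begin{lemma}\label{trans}
Let $u\in D(A)$. If $\Omega$ is an epigraph, let $U=u$.
If $\Omega$ is bounded and $Q$ is a box satisfying \eqref{chart}, let $U=\zeta u$ with $\zeta\in C_0^\infty(Q)$. Then for all $h>0$,
\begin{equation}\label{besov}
\|\nabla U(\cdot-he_3)-\nabla U\|_2^2\le Ch\|\nabla u\|_2\|Au\|_2 .
\end{equation}
In the first case $C=2$. In the second, $C$ depends only on $\zeta$, $Q$ and the diameter of $\Omega$.
\end{lemma}

\begin{proof}
For any $u_h\in V$,
\begin{equation}\label{sav}
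\|\nabla(u_h-u)\|_2^2=\|\nabla u_h\|_2^2-\|\nabla u\|_2^2-2\int Au\cdot(u_h-u).
\end{equation}
In an epigraph we take $u_h=u(\cdot-he_3)$ and use $\|u_h-u\|_2\le h\|\nabla u\|_2$.

In the second case, choose $0\le\chi\in C_0^\infty(Q)$ with $\chi=1$ near the support of $\zeta$.
For small $h$ the map $\Theta(X)=X-h\chi(X)e_3$ is a diffeomorphism of $\R^3$ that preserves $Q$ and sends $\Omega^c$ into itself.
By Piola's identity, $u_h=\adj(\nabla\Theta)(u\circ\Theta)$ belongs to $V$. Moreover,
$$
\|\nabla u_h\|_2^2\le\|\nabla u\|_2^2+Ch\|u\|_{H^1}^2,\qquad\|u_h-u\|_2\le Ch\|u\|_{H^1}.
$$
Poincar\'e's inequality gives $\|u\|_{H^1}\le C\|\nabla u\|_2\le C\|Au\|_2$.
Thus \eqref{sav} yields $\|u_h-u\|_{H^1}^2\le Ch\|\nabla u\|_2\|Au\|_2$.
For small $h$ we have $u_h=u(\cdot-he_3)$ near the support of $\zeta(\cdot-he_3)$, and \eqref{besov} follows.
For the remaining $h$ it follows from $\|\nabla U\|_2\le C\|\nabla u\|_2\le C\|Au\|_2$.
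\end{proof}

\begin{thm}\label{thm-V}
Let $\Omega$, $Z$ and $Z^*$ be open sets in $\R^3$. Suppose that $Z^*$ contains the $2$-neighborhood of $Z$, and that $\Omega$ agrees with an epigraph in $Z^*$.
Let $U\in H^1_0(\Omega;\R^3)$ and $f\in L^2(\R^3;\R^3)$ satisfy $\dv U=0$ in $Z^*$ and
\begin{equation}\label{weak}
\int\nabla U\cdot\nabla\Phi=\int f\cdot\Phi\qquad\text{for all }\Phi\in C^\infty_{0,\sigma}(\Omega\cap Z^*).
\end{equation}
Assume that
\begin{equation}\label{normal}
\|\nabla U\|_2\le1,\qquad\|f\|_2\le1,\qquad\|\nabla U(\cdot-he_3)-\nabla U\|_2^2\le h\quad(h>0).
\end{equation}
Then $\|1_ZU\|_{L^m_zL^\infty_x}+\|\nabla U\|_{L^m_zL^2_x}\le C_m$ for $2<m<\infty$.
\end{thm}

\begin{proof}
In this proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^2)$. Let $\alpha=1/(2m)$ and $g(z)=\nabla U(\cdot,z)$.

\medskip
Step 1. A majorant.

For $k\ge0$ let $I_k(z)=(z,z+2^{-k})$, and define
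$$
o_k(z)=\Big(\fint_{I_k(z)}\fint_{I_k(z)}\|g(s)-g(t)\|^2\,ds\,dt\Big)^{1/2},\qquad f_k(z)=\int_{I_k(z)}\|f(\cdot,t)\|\,dt,
$$
$$
N(z)=\Big(\int_z^{z+1}\|g\|^2\Big)^{1/2}+\sum_{k\ge0}2^{k\alpha}\big(o_k(z)+f_k(z)\big)+\|U(\cdot,z)*\rho_1\|_{L^\infty(\R^2)} .
$$
We claim that $\|N\|_{L^m(\R)}\le C_m$. The first term has norm at most $1$ in both $L^2$ and $L^\infty$.
By \eqref{normal}, $\|o_k\|_{L^\infty}\le1$ and $\|o_k\|_{L^2}^2\le2^{-k}$, so $\|o_k\|_{L^m}\le2^{-k/m}$.
Young's inequality gives the same bound for $f_k$.
For the last term, take the Fourier transform in $x$. The one-dimensional Gagliardo--Nirenberg inequality gives
$$
\|\widehat U(\xi,\cdot)\|_{L^m(\R)}\le C|\xi|^{-\frac12-\frac1m}\|\widehat{\nabla U}(\xi,\cdot)\|_{L^2(\R)} .
$$
Multiply by $|\widehat\rho_1(\xi)|$, integrate, and apply the Cauchy--Schwarz inequality.
Since $m>2$, the integral $\int|\xi|^{-1-2/m}|\widehat\rho_1|^2\,d\xi$ is finite. This proves the claim.

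Fix a Lebesgue point $z$ of $g$ with $N(z)<\infty$.
The averages of $g$ over $I_k(z)$ and $I_{k+1}(z)$ differ by at most $2o_k(z)$. Hence $\|g(z)\|\le CN(z)$, which gives the estimate for $\nabla U$. For the same reason,
\begin{equation}\label{holder}
\fint_z^{z+h}\|g(t)-g(z)\|\,dt+\int_z^{z+h}\|f(\cdot,t)\|\,dt\le Ch^\alpha N(z),\qquad0<h\le1 .
\end{equation}

Let $D=\{x:(x,z)\in\Omega\}$ and $v=U(\cdot,z)$.
For almost every $z$ we have $v\in H^1_0(D;\R^3)$, and $\dv_xv'=-\partial_zU_3(\cdot,z)$ on the section of $Z^*$.
Let $y\in D$ with $(y,z)\in Z$. We shall verify \eqref{H1} and \eqref{H2} with an extra factor $C_mN(z)$ on the right.
Fix $\eta\in C_0^\infty(0,1)$ with $\int\eta=1$, and put $\eta_h(t)=h^{-1}\eta((t-z)/h)$.

\medskip
Step 2. The divergence.

Let $J_h=\int\eta_h(t)\partial_zU(\cdot,t)\,dt=-\int\eta_h'(t)U(\cdot,t)\,dt$. Since $\int\eta_h'=0$, \eqref{holder} gives
$$
\|J_h-\partial_zU(\cdot,z)\|+h\|\nabla_xJ_h\|\le Ch^\alpha N(z).
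$$
Define $q>2$ by $1-2/q=\alpha/2$. The planar Gagliardo--Nirenberg inequality yields $\|J_1\|_{L^q}\le C_mN(z)$ and $\|J_h-J_{h/2}\|_{L^q}\le C_mh^{\alpha/2}N(z)$.
Summing over dyadic $h$, we get $\|\partial_zU(\cdot,z)\|_{L^q}\le C_mN(z)$. This gives \eqref{H1}.

\medskip
Step 3. The equation on the section.

Let $W=(\varphi,b)$ be a test pair in $D\cap B(y,h)$. Put $Y=(\varphi,\dv b)$, $Y_0=(b,0)$, and
$$
\Phi(x,t)=\eta_h(t)Y(x)-\eta_h'(t)Y_0(x).
$$
Then $\dv\Phi=0$. The support of $\Phi$ lies in $(D\cap B(y,h))\times(z,z+h)$, which is contained in $\Omega\cap Z^*$ by the epigraph property.
Thus \eqref{weak} gives
$$
\int\eta_h\langle\nabla_xU,\nabla Y\rangle\,dt=\int\Big\{\eta_h'\langle\nabla_xU,\nabla Y_0\rangle-\langle\partial_zU,\eta_h'Y-\eta_h''Y_0\rangle+\langle f,\Phi\rangle\Big\}\,dt .
$$
Recall that $\int\eta_h=1$ and $\int\eta_h'=\int\eta_h''=0$. By \eqref{holder} and Poincar\'e's inequality in $B(y,h)$,
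$$
\aligned
|\Lambda(v,W)|&\le Ch^\alpha N(z)\big\{\|\nabla Y\|+h^{-1}\|\nabla Y_0\|+h^{-1}\|Y\|+h^{-2}\|Y_0\|\big\}\\
&\le Ch^\alpha N(z)\|W\|_h .
\endaligned
$$
This gives \eqref{H2}.

Theorem \ref{thm-P} now shows that $|v(y)|\le C_mN(z)$ if $y$ is a Lebesgue point of $v$.
Since $v=0$ almost everywhere outside $D$, the proof is complete.
\end{proof}

\section{Proofs of Theorems \ref{main-1} and \ref{main-2}}

\begin{proof}[Proof of Theorem \ref{main-2}]
The class of epigraphs and the inequality \eqref{mixed} are invariant under dilation.
For $u\ne0$ we may therefore normalize $\|\nabla u\|_2=\|Au\|_2=1/2$.
By Lemma \ref{trans}, Theorem \ref{thm-V} applies with $U=u$, $f=Au$ and $Z=Z^*=\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
For an epigraph, use \eqref{mixed} with $m=4$ and H\"older's inequality,
\begin{equation}\label{product}
\big\|\,|u|\,|\nabla v|\,\big\|_2\le\|u\|_{L^4_zL^\infty_x}\|\nabla v\|_{L^4_zL^2_x}.
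\end{equation}

For a bounded domain, let $Q'\Subset Q$ be as in \eqref{chart}, and choose $\zeta\in C_0^\infty(Q)$ equal to $1$ near $\overline{Q'}$.
Let $u\ne0$ and $\ell=c\|\nabla u\|_2/\|Au\|_2$. Since $\|\nabla u\|_2\le C\|Au\|_2$, for small $c$ we have $\zeta=1$ on the $2\ell$-neighborhood of $Q'$. Set
$$
U(X)=\frac{c\,\ell^{1/2}}{\|\nabla u\|_2}(\zeta u)(\ell X),\qquad f(X)=\frac{c\,\ell^{5/2}}{\|\nabla u\|_2}(Au)(\ell X).
$$
By Lemma \ref{trans}, \eqref{normal} holds if $c$ is small.
Apply Theorem \ref{thm-V} in $\ell^{-1}\Omega$, with $Z=\ell^{-1}Q'$ and $Z^*$ its $2$-neighborhood. Scaling back, we obtain
\begin{equation}\label{local}
\|1_{Q'}u\|_{L^m_zL^\infty_x}+\|1_{Q'}\nabla u\|_{L^m_zL^2_x}\le C\|\nabla u\|_2^{\frac12+\frac1m}\|Au\|_2^{\frac12-\frac1m}
\end{equation}
in the coordinates of $Q$. Here $C$ depends only on $m$ and the boxes.
Now use \eqref{product} in each $Q'$ and sum.
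\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-q}]
For $q\le6$ the estimate follows from \eqref{energy} and Sobolev's inequality. Let $q=m+4$ with $m>2$. In any Cartesian coordinates,
$$
\sup_z\int_{\R^2}|u|^4\,dx\le4\|u\|_6^3\|\nabla u\|_2\le C\|\nabla u\|_2^4 .
$$
Together with \eqref{mixed} or \eqref{local}, this gives
$$
\|u\|_q\le C\|\nabla u\|_2^{\frac12+\frac3q}\|Au\|_2^{\frac12-\frac3q}.
$$
It remains to apply \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-NS}]
Given \eqref{bilinear}, the argument is classical. Write
$$
\|u\|_T^2=\sup_{0\le t\le T}\|\nabla u\|_2^2+\int_0^T\|Au\|_2^2\,dt .
$$
For $f\in L^2(0,T;L^2_\sigma)$, the solution $u_f$ of $\partial_tu+Au=f$, $u(0)=u_0$, belongs to $C([0,T];V)$ and satisfies $\|u_f\|_T\le2(\|\nabla u_0\|_2+\|f\|_{L^2L^2})$.
By \eqref{bilinear} and H\"older's inequality,
\begin{equation}\label{time}
\|u\cdot\nabla v\|_{L^2L^2}\le CT^{1/4}\|u\|_T\|v\|_T .
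\end{equation}
If $T^{1/4}\|\nabla u_0\|_2$ is small, the map $f\mapsto-\mathbb P(u_f\cdot\nabla u_f)$ is therefore a contraction of the ball of radius $\|\nabla u_0\|_2$ in $L^2(0,T;L^2_\sigma)$.
This proves existence. Uniqueness follows from \eqref{time} on short intervals.

Pairing the equation with $Au$ and using \eqref{hey} and Young's inequality, we get \eqref{enstrophy}.
Let $y=\|\nabla u\|_2^2$. Then $y'\le Cy^3$, and the energy identity gives $\int y\,dt\le\frac12\|u_0\|_2^2$.
Hence $1/y(t)\ge1/y(0)-C\|u_0\|_2^2$ as long as $y>0$.
If $\|u_0\|_2\|\nabla u_0\|_2$ is small, $y$ stays bounded and the solution continues for all time.
\end{proof}

\section{Proof of Theorem \ref{main-3}}

L.~von Below \cite{vB} showed that the $L^\infty$ theory fails in an infinite three-dimensional layer.
We place longer and longer pieces of a layer in the boundary, and include a direct proof of the failure in the form we need.

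\medskip
Step 1. The domain.

Choose $\eta_k\in C_0^\infty(0,1)$ with $0\le\eta_k\le1$, $|\eta_k'|\le Ck$, and $\eta_k=1$ on $[\frac1{4k},1-\frac1{4k}]$. For $k\ge1$ let
$$
\psi_k(x)=k\delta_k\,\eta_k\Big(\frac{x_1-2^{-k}}{\delta_k}\Big)\eta_1\Big(\frac{x_2}{k\delta_k}\Big).
$$
Then $0\le\psi_k\le k\delta_k$ and $|\nabla\psi_k|\le C_1k^2$, with $C_1\ge1$.
Take $\delta_k$ so small that $k\delta_k\le4^{-k-1}$ and $\omega(t)\ge2C_1k^2t$ for $t\le k\delta_k$.
Each $\psi_k$ has modulus of continuity at most $\omega/2$, and the supports are disjoint.
So $\psi=-\sum\psi_k$ is continuous, is smooth away from $0$, and has modulus at most $\omega$.
Let $\Omega_0\subset\{z>0\}$ be a bounded smooth domain that agrees with the half-space in $B(0,2)$, and set
$$
\Omega=\Omega_0\cup\{(x,z):\psi(x)<z\le0\}.
$$

Step 2. Passage to a layer.

Suppose that \eqref{res-inf} holds in $\Omega$ with a constant $C_*$.
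Move the point $(2^{-k},k\delta_k/2,-k\delta_k/2)$ to the origin, dilate by $\delta_k^{-1}$, and call the resulting domain $\Omega_k$.
Let $S=(0,1)\times\R^2$. For large $k$, the domain $\Omega_k$ contains any given compact subset of $S$ and misses any given compact subset of $\R^3\setminus\overline S$.

Given $F\in C^\infty_{0,\sigma}(S)$, solve \eqref{eq-0} in $\Omega_k$ with $\lambda=1$ and take a weak limit in $H^1(\R^3)$.
We obtain a solenoidal $u\in H^1_0(S;\R^3)$ with $\|u\|_{H^1}\le\|F\|_2$ and $\|u\|_\infty\le C_*\|F\|_\infty$, such that
\begin{equation}\label{layer}
\int_S(\nabla u\cdot\nabla\Phi+u\cdot\Phi)=\int_SF\cdot\Phi\qquad\text{for all }\Phi\in C^\infty_{0,\sigma}(S).
\end{equation}

Step 3. Long waves.

Write points of $S$ as $(s,y)\in(0,1)\times\R^2$. For $\phi\in C_0^\infty(0,1)$ and $g\in C_0^\infty(\R^2;\R^2)$, the field
\begin{equation}\label{Fe}
F_\e=\big(-\e\phi(s)(\dv g)(\e y),\ \phi'(s)g(\e y)\big)
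\end{equation}
belongs to $C^\infty_{0,\sigma}(S)$. Let $u_\e$ be the solution from Step 2, and let $U_\e(s,y)$ consist of the last two components of $u_\e(s,y/\e)$.
Since $\e\|u_\e\|_{H^1}\le C$, a subsequence of $U_\e$ converges weakly in $L^2(\R^2;H^1_0(0,1))$ to some $U$.
The limit satisfies $\|U\|_\infty\le C_*\|\phi'\|_\infty\|g\|_\infty$, and $\overline U=\int_0^1U\,ds$ is solenoidal in $\R^2$.

Use test fields of the form \eqref{Fe} in \eqref{layer}, multiply by $\e^2$, and let $\e\to0$. This shows that
\begin{equation}\label{limit}
U-\partial_s^2U=\phi'(s)g(y)-\Pi(y)
\end{equation}
for some $\Pi\in L^2(\R^2;\R^2)$ independent of $s$.
The test fields $(0,\phi_1(s)g_1(\e y))$ with $\dv g_1=0$ show in the same way that $\Pi$ is orthogonal to all solenoidal fields.

Let $\vartheta$ solve $\vartheta-\vartheta''=1$ with $\vartheta(0)=\vartheta(1)=0$. Choose $\phi$ so that $\int\vartheta\phi'=1$, which is possible because $\vartheta$ is not constant.
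Multiplying \eqref{limit} by $\vartheta$ and integrating in $s$, we get
$$
\overline U=g-\Pi\int_0^1\vartheta .
$$
Thus $\overline U$ is the Helmholtz projection of $g$ in $\R^2$, and $\|\overline U\|_\infty\le C\|g\|_\infty$ for all $g\in C_0^\infty(\R^2;\R^2)$.
This is impossible, since second-order Riesz transforms are unbounded in the supremum norm. \qed

\end{document}
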